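# Evolving Networks to the Optimum: the Critical Mutation Rate as a Limit on Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Does a high mutation rate prevent selection from optimizing a network, or does it only delay the optimization? Shao and Zhou simulated networks selected for their efficiency in majority dynamics and reported a steady-state transition at a critical mutation rate. Here we analyze their network model rigorously. For an infinite family of sizes $N$, including two of the three they simulated, the maximal efficiency is exactly $1-2/N$, and the optimal networks have no sampling noise. Consequently, an infinite population has no steady-state transition: optimal networks take over at every mutation rate $\mu<1$. A finite population keeps them for a time exponential in the product of its size and the sampling number. What mutation controls is the takeover time, which is $e^{\Theta(\mu N)}$ up to a factor $N\ln N$. An infinite population observed for $T$ generations therefore has a critical rate $\mu_c=\Theta(\ln T/N)$. Under sublinear preferential rewiring, above this scale no population of any size develops a global hub or a non-vanishing efficiency.

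## I. Introduction

The structure of a network shapes the dynamics running on it, and in living systems the outcome of the dynamics decides which structures are inherited [1,2]. Since mutations are blind, selection has to work against them. In Eigen's theory this competition produces an error threshold, above which the best genotype is lost from the steady state [3]. However, a population may also remain poorly adapted because it has not had enough time. Simulations cannot easily separate these two situations. Which of them limits the evolution of networks?

Shao and Zhou [4,5] introduced a concrete setting for this question. They selected networks by how fast Local-Majority-Rule (LMR) dynamics leaves a disordered state [6]. In their simulations a global hub emerged only when the mutation rate was below a value $\mu_c$, the sampling number was above $\Omega_c$, or the strength of preferential rewiring was above $\beta_c$. They suggested that the number $\mu N$ of mutations per offspring is what matters [4]. They also read the transition as a property of a steady state that is independent of the initial networks, and used a two-level particle model to argue that it persists in infinite populations [5]. We know of no later analytic treatment of the network model.

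Related results exist for simpler systems. Error thresholds can disappear when fitness has no positive lower bound [7], and an algorithm that keeps its best individual cannot lose an exactly evaluated optimum [8]. Persistence and discovery times have been estimated for ranking selection [9]. For noiseless linear functions of $n$ bits, $\ln n/n$ is the order of the largest mutation rate that allows optimization in polynomial time [10]. These results do not apply directly here, because efficiency is resampled with noise in every generation, its optimum was unknown, and rewirings are not independent bit flips. Studies of majority dynamics have also shown that a specially chosen initial configuration can win over a network [11,12]. High efficiency asks for more, since the configuration is drawn at random.

In this paper we find the exact optimum of the network model and show that sampling separates it from every other network by a fixed gap. We deduce that the infinite-population transition suggested in [5] does not occur. We then replace it by a threshold that depends on the observation time, with upper and lower bounds of the same order.

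## II. Results

We follow the model of [5] with average connectivity $\langle k\rangle=10$. Each of $P$ networks produces $E$ offspring, in which every vertex attempts a rewiring with probability $\mu$. Each parent and offspring receives a *score*, which estimates its true efficiency $\mathcal E^*$ from $\Omega$ samples, and the best $P$ survive. The defaults in [5] are $P=25$, $E=3$ and $\Omega=1000$. Definitions and proofs are given in Methods.

We call a network *optimal* if it maximizes $\mathcal E^*$. In Theorems 1–3 we assume

$$N\ge 32,\qquad N\equiv 0 \text{ or } 8 \pmod{12}, \tag{1}$$

which includes the sizes $N=500$ and $N=2000$ of [5].

**Theorem 1.** *The maximal efficiency is $1-2/N$, and no score can exceed this value. An optimal network always obtains this top score. Any other network obtains it with probability at most $2^{-\Omega}$.*

The optimal networks are not the hub-spoke networks of [5]. They have a hub joined to only half of the vertices, and their degree sequence allows just one disordered configuration, up to a global flip. A single LMR step then aligns every vertex except the hub. The last statement of the theorem is the gap: sampling rarely confuses an optimal network with any other, however close their efficiencies are.

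Let $a_t$ be the fraction of optimal networks in generation $t$. Let $q=(1-\mu)^N$ be the probability that no vertex of an offspring attempts a rewiring.

**Theorem 2.** *The following hold under both local and preferential rewiring.*

*(a) For an infinite population started from random networks, and every $\mu<1$,*

$$a_t\ \ge\ 1-(E+1)2^{-\Omega}\qquad\text{for all } t\ge 5N\log_2 N\,/\,q. \tag{2}$$

*(b) For finite $P$ and every $\mu\le 1$, the number of optimal networks decreases in a given generation with probability at most $(E+1)P\,2^{-\Omega}$. It falls from a positive value to zero with probability at most $2^{-(\Omega-E-1)P}$.*

*(c) If $\mu<1$ and a finite population initially contains an optimal network, then*

$$\Pr(a_T<1)\ \le\ \frac{P+(1+\ln P)/q}{T}+(E+1)PT\,2^{-\Omega}. \tag{3}$$

For $E=3$, part (a) shows that nine samples already make the population more than 99% optimal in the long run, whatever the values of $N$, $\mu<1$ and $\beta$. Thus an infinite population has no steady-state $\mu_c$ or $\beta_c$, and no $\Omega_c$ that grows with $N$. The particle model of [5] misses this because it assigns large noise to both of its levels. In the network model the noise depends on the structure, and it vanishes at the optimum.

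Part (b) applies directly to the simulated parameters. With the defaults, a population of optimal networks loses even one of them with probability below $10^{-299}$ per generation. This holds at $\mu=1$, deep in the regime reported as mutation-dominating. The outcome of a simulation of any feasible length can therefore not be assumed independent of the initial networks.

The waiting time in Eq. (2) grows exponentially with $\mu N$. The next theorem shows that this cannot be avoided, even with the help of non-optimal parents.

**Theorem 3.** *Fix $E$ and $\mu_0<1$. There are constants $a,C>0$ such that, under both rewiring schemes, for all large $N$, all $\mu\le\mu_0$, all $\Omega$, all $P\le\infty$ and any initial population,*

$$\mathbb E\,a_t\ \le\ \mathbb E\,a_0+C\,t\,e^{-a\mu N}. \tag{4}$$

Define the takeover time $\tau$ as the first generation with $\mathbb E\,a_t\ge1/2$. Consider an infinite population started from random networks, with $2^\Omega\ge2(E+1)$. Its initial fraction $a_0$ is exponentially small, so Eqs. (2) and (4) give

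$$\frac{e^{a\mu N}}{4C}\ \le\ \tau\ \le\ \left\lceil\frac{5N\log_2N}{(1-\mu)^N}\right\rceil . \tag{5}$$

Suppose the evolution is observed for $T$ generations, with $N^2\le T\le e^N$ and $N$ large. If $\mu\le\ln T/(5N)$, then $1/q\le e^{2\mu N}\le T^{2/5}$, and so $\tau\le T$. If $\ln(4CT)/(aN)<\mu\le\mu_0$, then $\tau>T$. The critical mutation rate for optimization is therefore

$$\mu_c=\Theta\!\left(\frac{\ln T}{N}\right). \tag{6}$$

By Eqs. (3) and (4), the same law holds for a finite population made of one optimal network and $P-1$ random ones, provided that $4\le P\le N$ and $2^\Omega\ge4(E+1)PT$.

One may ask whether selection still achieves a partial improvement above $\mu_c$. For sublinear preferential rewiring it achieves none on the macroscopic scale.

**Theorem 4.** *Fix $E$, $0\le\beta<1$ and $\varepsilon>0$. There is $a>0$ such that the following holds for all large even $N$, all $\mu\le1$, all $\Omega$ and all $P\le\infty$. Start from random networks and use preferential rewiring. In every generation $t\le e^{a\mu N}$, the expected fraction of networks that have $\mathcal E^*>\varepsilon$ or a vertex of degree above $\varepsilon N$ is at most $e^{-aN}$.*

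For $\beta<1$, changing $\mu$ by a constant factor around Eq. (6) thus takes an infinite population from mostly optimal to mean efficiency below $2\varepsilon$. Moreover, at fixed $\mu>0$ and with $T=e^{o(N)}$, no fixed $\beta<1$ produces a global hub in large networks. A critical strength $\beta_c\le1$, if it exists, must then tend to $1$. This agrees with the values $0.9$, $0.95$ and $0.99$ measured in [5] for increasing $N$.

## III. Discussion

The competition between mutation and selection is often described as a balance that fixes the steady state. In this model the description fails in the infinite-population limit. Mutation cannot remove an optimal network, since parents compete alongside their offspring and an optimal parent is never underestimated. Mutation can only make faithful copies rare. The mutation-dominating regime is then a transient, although for $\beta<1$ it lasts exponentially long and looks stationary.

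Several questions remain open. We have not shown that a small population started from random networks finds the optimum, and it may well be trapped elsewhere. For local rewiring and for $\beta=1$, our lower bound concerns the time to reach the optimum, and it does not exclude an earlier partial improvement. In particular, we do not derive the values $\mu_c=0.15$–$0.25$ of [5]. They mark the first appearance of a hub at $P=25$, and over the simulated sizes they fall more slowly than $1/N$.

The exact optimum also relies on the arithmetic condition (1), and the gap relies on uniform sampling of disordered configurations. For the remaining multiples of four, such as $N=1000$, Methods gives a noise-free network of efficiency $1-4/N$. It still makes every mutation-dominated steady state of an infinite population unstable. More generally, these results suggest that before a poorly optimized network is attributed to an error threshold, the time available for its evolution should be considered.

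## IV. Methods

### A. Local-Majority-Rule dynamics and efficiency

A network is a simple graph with $N=2n$ labelled vertices and $5N$ edges. Vertex $i$ has degree $k_i$, neighbor set $\partial i$, spin $\sigma_i=\pm1$ and field $h_i=\sum_{j\in\partial i}\sigma_j$. One LMR step gives $\sigma_i'=\operatorname{sign}h_i$, with $\sigma_i'=\sigma_i$ when $h_i=0$, as specified in [4].

A configuration is strongly disordered, or *balanced* for short, if

$$\sum_i\sigma_i=\sum_ik_i\sigma_i=0 .$$

Equivalently, its plus spins occupy $n$ vertices of total degree $10n$. A sample is the value of $|\sum_i\sigma_i'|/N$ for a random balanced configuration. We draw this configuration uniformly, whereas the simulations in [4,5] generate it by an exchange heuristic. The score is the mean of $\Omega$ independent samples, and $\mathcal E^*$ is its expectation. A network with no balanced configuration has score zero.

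### B. Evolutionary algorithm

To produce an offspring we visit each vertex once. The order is not specified in [5]. We take it to be uniformly random, which matters only for Theorem 3.

With probability $\mu$ the visited vertex $i$ *acts*: it picks a uniform neighbor $j$ and proposes the rewiring $(i,j)\to(i,l)$.

- In local rewiring, $l$ is uniform in $\partial j\setminus\{i\}$.
- In preferential rewiring, $l\ne i,j$ has probability proportional to $(k_l+1)^\beta$, where $0\le\beta\le1$.

The proposal is rejected if $(i,l)$ exists or $k_j\le k_0$, where the minimal degree $k_0$ is fixed. A vertex that cannot form a proposal does nothing.

All parents and offspring, which we call *candidates*, are scored afresh, and ties are broken arbitrarily. For $P=\infty$ the population is a probability distribution on networks. The candidates then have total mass $E+1$, and the unit mass with the highest scores survives.

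For a function $F\ge0$ on networks, let $\langle F\rangle_t$ be its expected population average. Let $\overline F(G)$ be its expectation over an offspring of $G$. Every survivor is a parent or an offspring, so for all $P\le\infty$,

$$\langle F\rangle_{t+1}\le\langle F\rangle_t+E\,\langle\overline F\rangle_t . \tag{7}$$

Random initial networks are uniform among all networks, of which there are at most $(eN/10)^{5N}\le N^{5N}$. For every $\varepsilon>0$ and all sufficiently large $L$, they satisfy

$$\Pr\Big(\sum_{i:\,k_i>L}k_i\ge\varepsilon N\Big)\le 2^{6N}(20/L)^{\varepsilon N/2}\le e^{-N}. \tag{8}$$

Indeed, on this event at least $\varepsilon N/2$ edges touch some set of at most $10N/L$ vertices. A fixed set of that size is touched by a fraction at most $20/L$ of all vertex pairs. A union bound over the $2^N$ vertex sets and the $2^{5N}$ subsets of the randomly ordered edge list gives Eq. (8).

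### C. Upper bound on efficiency and the gap

Let $n$ be even. Call a balanced configuration *winning* if all vertices, with at most one exception, agree after one step. Flip all spins if necessary, so that they agree on $+1$. Let $H$ be the exception, or any vertex if there is none.

Every plus vertex other than $H$ must have $h_i\ge0$, and every minus vertex other than $H$ must have $h_i\ge1$. Let $m$ be the number of minus vertices other than $H$. Since $\sum_ih_i=\sum_ik_i\sigma_i=0$, we obtain

$$m\le\sum_{i\ne H}h_i=-h_H\le m .$$

Equality holds throughout, which has three consequences:

1. $H$ is adjacent to exactly the minus vertices other than itself.
2. Every other plus vertex has field $0$, and hence even degree.
3. Every other minus vertex has field $1$, and hence odd degree.

In particular $\sigma_H'=-1$. No sample exceeds $1-2/N$, and this value is attained exactly by the winning configurations.

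The degree of $H$ is $n$ if $\sigma_H=+1$ and $n-1$ if $\sigma_H=-1$. Therefore $\sigma_i=(-1)^{k_i}$ at every vertex, and a network has at most two winning configurations, $\pm\sigma$. If it has any other balanced configuration, it also has the flip of that one. The winning probability is thus either $1$ or at most $1/2$. The top score requires all $\Omega$ samples to win. Theorem 1 follows once we exhibit a network with winning probability $1$.

Properties 1–3 also give a fact needed below:

$(\ast)$ *A network with a winning configuration has a vertex $H$ of degree at least $n-1$ whose removal leaves all degrees even.*

Together with Eq. (8), this shows that $\mathbb E\,a_0\le e^{-N}$ for large random networks.

### D. Generation of optimal networks

Under condition (1), $n\ge16$ is even and $n\not\equiv2\pmod3$. Take a set $V_{10}$ of $n$ vertices, a set $V_7$ of $n-3$ vertices, and three hubs $H,B_1,B_2$. Connect them as follows.

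1. Join $H$ to $B_1$, $B_2$ and all of $V_7$.
2. Join each of $B_1,B_2$ to $n/2+4$ vertices of $V_7$, so that together they cover $V_7$. Eleven vertices are covered twice. Place a perfect matching on the other $n-14$.
3. Join each of $B_1,B_2$ to $n/2+6$ vertices of $V_{10}$, so that together they cover $V_{10}$. Twelve vertices are covered twice. Label $V_{10}$ by $1,\dots,n$ with these twelve last.
4. Join the $s$-th vertex of $V_7$ to the vertices $4s-3,\dots,4s \pmod n$ of $V_{10}$. The first $n-12$ vertices of $V_{10}$ receive four such edges, and the last twelve receive three.
5. Inside $V_{10}$, join each $v$ to $v\pm1$, $v\pm2$ and $v+n/2 \pmod n$.

The degrees are $10$ on $V_{10}$, $7$ on $V_7$, $n-1$ at $H$, and $n+11$ at $B_1$ and $B_2$. Put spin $+1$ on $V_{10}$ and $-1$ elsewhere. Each side has $n$ vertices of total degree $10n$, so the configuration is balanced. The fields are $5-5=0$ on $V_{10}$, $4-3=1$ on $V_7$, and $(n/2+6)-(n/2+5)=1$ at $B_1$ and $B_2$. Hence the configuration is winning.

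To see that it is the only balanced configuration up to a flip, give vertex $i$ the weight $k_i-7$. Each side of a balanced configuration has weight $3n$. The weights on $V_7$ and $V_{10}$ are $0$ and $3$. The hub weights $n-8$, $n+4$ and $n+4$ are all congruent to $n+1\not\equiv0\pmod3$, so the three hubs must lie on the same side. Their weights already sum to $3n$, and the rest of that side must therefore be $V_7$. This proves Theorem 1. ∎

For any even $n\ge16$ there is also a noise-free network of efficiency $1-4/N$. On the minus side, take a connected 3-regular bipartite graph on $n-2$ vertices. Delete four disjoint edges and join their eight ends to a new vertex $B$. Then join a hub $H$ to all these $n-1$ vertices. On the plus side, take $n$ vertices connected as in step 5. Going cyclically through the plus side, give five plus neighbors to each of the $n-2$ original vertices and ten to $H$.

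The degrees are now $10$ on the plus side, $n+9$ at $H$, and $9$ at the other minus vertices. The side containing $H$ has total degree $10n$ only if all its other vertices have degree $9$. So the balanced configuration is again unique up to a flip, and only $H$ and $B$ remain negative after one step.

### E. Survival and spread of optimal networks

Optimal candidates always have the top score. If any of them is discarded, all survivors must have the top score too.

For $P=\infty$, the non-optimal candidates with the top score have mass at most $(E+1)2^{-\Omega}$. The optimal candidates have mass at least $(1+Eq)a_t$. Hence

$$a_{t+1}\ge\min\{(1+Eq)\,a_t,\ 1-(E+1)2^{-\Omega}\}.$$

Since $a_0\ge N^{-5N}$ and $1+Eq\ge2^q$, induction gives Theorem 2(a).

For finite $P$, call it an *error* when a non-optimal candidate obtains the top score. The number of optimal networks can decrease only if an error occurs, which has probability at most $(E+1)P2^{-\Omega}$. It can fall to zero only if $P$ errors occur. Scores are independent given the candidates, so this has probability at most $2^{(E+1)P}2^{-\Omega P}$. This proves part (b).

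Until the first error, a population with $j$ optimal networks, $1\le j<P$, gains at least one more whenever one of them is copied exactly. The mean waiting time for such a copy is at most

$$\frac1{1-(1-q)^{j}}\le1+\frac1{jq}.$$

The mean time until complete takeover or the first error is therefore at most $P+(1+\ln P)/q$. Markov's inequality and a union bound on errors give part (c). ∎

Similar reasoning applies to the second network of Sec. D. In an infinite population its frequency is multiplied by at least $1+Eq$ whenever some survivor scores below $1-4/N$. For every $\mu<1$ and $\Omega\ge1$, it therefore invades any steady state that has such survivors.

### F. Probability of producing an optimal network

We show that an offspring of *any* network has property $(\ast)$ with probability at most $Ce^{-a\mu N}$. Theorem 3 then follows from Eq. (7), with $F$ the indicator of optimality. The constants below depend only on $\mu_0$, and $N$ is large.

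*Number of proposals.* Put $\eta=(1-\mu_0)/2$. The number $\nu$ of acting vertices is binomial. By the Chernoff–Hoeffding bounds [13], $\mu N/2\le\nu\le(1-\eta)N$ except with probability $e^{-\mu N/8}+e^{-2\eta^2N}$. Condition on such a $\nu$. Given the past, each actor is then uniform among at least $\eta N$ vertices.

A vertex $v$ of current degree $k$ takes part in the next proposal, as $i$, $j$ or $l$, with probability at most

$$\frac{3k+2}{\eta N}. \tag{9}$$

The roles $i$ and $j$ contribute at most $1/(\eta N)$ and $k/(\eta N)$. The role $l$ contributes at most $(k+1)/(N-2)$ under preferential rewiring. Under local rewiring it contributes at most

$$\frac1{\eta N}\sum_{j\in\partial v}\ \sum_{i\in\partial j\setminus\{v\}}\frac1{k_i(k_j-1)}\le\frac k{\eta N}.$$

*The hub is inherited.* While a degree is below $2m$, each proposal raises it with probability at most $6m/(\eta N)$. By the Chernoff bound, it passes from $m$ to $2m$ within $\eta N/12$ proposals with probability at most $e^{-m/6}$.

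Let $s=\lceil12/\eta\rceil$ and $\delta=2^{-s-3}$. A degree that rises from below $\delta N$ to $n-1$ doubles $s$ times after reaching $\lceil\delta N\rceil$. At least one doubling takes no more than $\eta N/12$ proposals. Except with probability $Nse^{-\delta N/6}$, the vertex $H$ in $(\ast)$ therefore had degree at least $\delta N$ in the parent. There are at most $10/\delta$ such vertices, and we fix one of them.

Put $\gamma=\eta\delta/2$. Let $I_r$ be the indicator that at least $\gamma N$ original neighbors of $H$ have not acted in the first $r$ proposals. By Hoeffding's bound for sampling without replacement, $\Pr(I_\nu=0)\le e^{-2\gamma^2N}$.

*Mutation creates odd degrees.* Let $K=\lceil100/\gamma\rceil$. Call $v\ne H$ a *defect* if its degree after removal of $H$ is odd and at most $K$. Let $u_r$ be the number of defects after $r$ proposals. Property $(\ast)$ requires $u_\nu=0$.

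One proposal lowers the number of defects by at most two, and only if it involves a defect. By Eq. (9), this has probability at most $u_r(3K+5)/(\eta N)$.

Now suppose that $I_r=1$ and $u_r\le\gamma N/10$. Call a vertex *available* if it is adjacent to $H$, has not acted, has degree below $K$, and is not a defect. An edge is removed only when one of its ends acts, so at most one of the non-acting original neighbors has been detached from $H$. At most $\gamma N/10$ vertices have degree at least $K$. Hence at least $\gamma N/2+K+1$ vertices are available.

The next actor is available with probability at least $\gamma/2$, and it then picks $j=H$ with probability at least $1/K$. At least $\gamma N/2$ other available vertices are not adjacent to it. Under either scheme, each of these is chosen as $l$ with probability at least $1/(11N)$. Such a proposal is accepted and creates two defects. The total probability of this event is at least $p=\gamma^2/(44K)$.

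Set $\zeta=\min\{\gamma/10,\ p\eta/(12(3K+5))\}$. If $I_r=1$ and $u_r\le\zeta N$, the conditional mean of $2^{u_r-u_{r+1}}$ is at most

$$1-\frac{3p}4+\frac{3\zeta(3K+5)}\eta\le1-\frac p2 .$$

If $u_r>\zeta N$, then $2^{-u_{r+1}}\le4\cdot2^{-\zeta N}$. Since $I_{r+1}\le I_r$,

$$\mathbb E\big[2^{-u_{r+1}}I_{r+1}\big]\le\Big(1-\frac p2\Big)\,\mathbb E\big[2^{-u_r}I_r\big]+4\cdot2^{-\zeta N}.$$

Iterating gives $\Pr(u_\nu=0,\ I_\nu=1)\le e^{-p\mu N/4}+4N2^{-\zeta N}$. We sum this over the choices of $H$ and add the exceptional probabilities above. The total is at most $Ce^{-a\mu N}$. ∎

### G. Suppression of hubs under preferential rewiring

We average an exponential potential over the population, a device used for bit strings in [14,15]. The total degree of the hubs is not a convenient potential, because edges between hubs are rewired very slowly. Instead we count the vertices that have a hub as a neighbor. For an integer $L\ge k_0$, define

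$$g(k)=\min\Big\{1,\frac{(k-L)_+}L\Big\},\qquad y_i=\sum_{j\in\partial i}g(k_j),\qquad X_L=\sum_i\frac{y_i}{1+y_i}.$$

**Lemma 1.** *Fix $\beta<1$ and $0<\varepsilon<1$. There are $L$ and $b>0$ such that, for large $N$ and a random start, the expected fraction of networks with $X_L\ge2\varepsilon N$ is at most $e^{-\varepsilon N/2}$ in every generation $t\le e^{b\mu N}$.*

*Proof.* Put

$$K=\lceil44/\varepsilon\rceil,\qquad\kappa=\frac1{2K(1+K)^2},\qquad\rho=12L^{\beta-1}.$$

Choose $L$ so large that $e^8\rho\le\kappa\varepsilon/16$ and Eq. (8) holds. Fix the order of visits. Let $U$ and $D$ be the sums of all increases and of all decreases of the terms $y_i/(1+y_i)$ while one offspring is produced. The offspring then has potential $X_L+U-D$.

We use two facts. First, the target $l$ of any proposal has degree at least $L$ with probability at most $11NL^{\beta-1}/(N-2)\le\rho$. Second, each rewiring raises just one degree by one. Thus the largest degrees that the vertices attain during the process sum to at most $11N$.

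*Increases.* A rewiring adds at most $g(k_l+1)\le1$ to $y_i$ and at most $g(k_i)\le1$ to $y_l$. To the old neighbors of $l$ it adds at most $k_l[g(k_l+1)-g(k_l)]\le2$ in total. Its contribution to $U$ is therefore at most $4$, and is zero unless $k_l\ge L$ or $k_i>L$.

At most $11N/L\le\rho N$ vertices ever have degree above $L$. The conditional probabilities of a contributing rewiring thus sum to at most $2\rho\mu N$ over all visits. Consequently,

$$\mathbb E\,e^{2U}\le\exp(2e^8\rho\mu N). \tag{10}$$

*Decreases.* Suppose that $k_i\le K$ when $i$ is visited. If $i$ acts, then whichever $j$ it picks, the target is a non-neighbor of degree below $L$ with probability at least $1-\rho-KL/(N-2)\ge1/2$. When $g(k_j)>0$, such a proposal is accepted and lowers $y_i/(1+y_i)$ by at least $g(k_j)/(1+K)^2$.

The decrease $d_i\in[0,1]$ of this term at the visit of $i$ therefore has conditional mean at least $\mu\kappa y_i$. Let $A$ be the sum of $y_i\mathbf 1[k_i\le K]$ over all vertices, each evaluated just before its visit. Using $e^{-d}\le1-d/2$ on $[0,1]$ and conditioning visit by visit, we get

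$$\mathbb E\exp\Big(-\sum_id_i+\frac{\mu\kappa A}2\Big)\le1 .$$

At most $11N/K\le\varepsilon N/4$ vertices ever have degree above $K$. For any other vertex, $y_i$ at its visit is at least its initial term in $X_L$ minus all decreases of that term. Hence $A\ge X_L-\varepsilon N/4-D$. We also have $\sum_id_i\le D$ and $\mu\kappa/2\le1$. When $X_L\ge\varepsilon N$, it follows that

$$\mathbb E\,e^{-2D}\le\exp(-3\kappa\varepsilon\mu N/8). \tag{11}$$

*The population.* Put $b=\kappa\varepsilon/8$. If $X_L\ge\varepsilon N$, the Cauchy–Schwarz inequality with Eqs. (10) and (11) gives $\mathbb E\,e^{U-D}\le e^{-b\mu N}$. For every network, Eq. (10) gives $\mathbb E\,e^U\le e^{\varepsilon N/4}$. Thus $F=e^{X_L}$ satisfies

$$\overline F\le e^{-b\mu N}F+e^{5\varepsilon N/4}.$$

Since $X_L\le\min\{N,\sum_{k_i>L}k_i\}$, Eq. (8) gives $\langle F\rangle_0\le e^{\varepsilon N}+1$. Iterating Eq. (7) for $t\le e^{b\mu N}\le e^{\varepsilon N/8}$ generations yields

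$$\langle F\rangle_t\le e^E\big(e^{\varepsilon N}+1+Ee^{11\varepsilon N/8}\big).$$

Markov's inequality at the level $e^{2\varepsilon N}$ completes the proof. ∎

### H. Efficiency of networks without hubs

Section D shows that the balance conditions can force an atypical configuration. We now show that without a global hub they cost little entropy.

**Lemma 2.** *For every $0<\xi<1$ there is $\delta>0$ with the following property for large $N$. If a network has maximal degree at most $\delta N$ and has a balanced configuration $\sigma^\circ$, then it has at least $2^Ne^{-\xi N}$ balanced configurations.*

*Proof.* We use the standard entropy estimate

$$\binom m{(m+s)/2}\ge\frac{2^me^{-s^2/m}}{m+1},\qquad |s|\le m,\quad s\equiv m \pmod 2. \tag{12}$$

Put $\alpha=\xi/5$, $J=\lceil10/\alpha\rceil$ and $\alpha'=\alpha/(J+1)$. Call a degree $k\le J$ *common* if at least $\alpha'N$ vertices have it. All but at most $2\alpha N$ vertices have a common degree.

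Suppose first that only one degree is common. Its class has at least $(1-2\alpha)N$ vertices, and the spins of $\sigma^\circ$ on it sum to at most $2\alpha N$ in absolute value. Permuting these spins preserves balance. By Eq. (12) this gives at least $2^Ne^{-4\alpha N}/(N+1)$ configurations, which is enough.

Otherwise, take common degrees $k<k'$ and put $d=k'-k\le J$. Let $W$ be the set of vertices outside these two classes. Given spins $\chi$ on $W$, balance requires that the spin sums $s,s'$ of the two classes satisfy

$$d\,s'=-\sum_{v\in W}(k_v-k)\chi_v,\qquad s=-s'-\sum_{v\in W}\chi_v . \tag{13}$$

For large $N$ we have $\sum_{v\in W}(k_v-k)^2\le11\delta N^2$. By Chebyshev's inequality, at least half of all $\chi$ make the two sums in Eq. (13) at most $7\sqrt\delta N$ and $2\sqrt N$ in absolute value, respectively.

We repair each such $\chi$ as follows. Group $W$ by degree modulo $d$. In each group, flip fewer than $d$ spins so that the number of plus spins agrees modulo $d$ with that of $\sigma^\circ$. The first sum in Eq. (13) then agrees modulo $2d$ with its value for $\sigma^\circ$. Hence $s$ and $s'$ differ from their values for $\sigma^\circ$ by even integers, and so have the correct parities.

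The repair flips fewer than $J^2$ spins, so it is at most $(N+1)^{J^2}$-to-one. It leaves $|s|,|s'|\le\omega N$, where $\omega=8\sqrt\delta+2J^2\delta$. Choose $\delta$ so that $\omega\le\alpha'$ and $2\omega^2/\alpha'\le\xi/2$. Applying Eq. (12) to both classes gives at least

$$2^{N-1}e^{-\xi N/2}(N+1)^{-J^2-2}$$

balanced configurations, which is again enough. ∎

*Proof of Theorem 4.* Take $L$ from Lemma 1 for the given $\varepsilon$, which we may assume is below $1$. Put $\xi=\varepsilon^2/(88L)$ and take $\delta\le\varepsilon$ from Lemma 2. Apply Lemma 1 a second time with $\delta/4$ in place of $\varepsilon$, obtaining $L'$.

Each neighbor of a vertex of degree at least $2L'$ contributes at least $1/2$ to $X_{L'}$. Thus $X_{L'}<\delta N/2$ implies that all degrees are at most $\delta N$. For a suitable $a>0$ and $t\le e^{a\mu N}$, all but an expected fraction $e^{-aN}$ of the population therefore has maximal degree at most $\delta N$ and $X_L<2\varepsilon N$.

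It remains to bound the efficiency of such a network, which we may assume has a balanced configuration. Let $S$ be the sum of $\sigma_i'$ over the vertices with no neighbor of degree at least $2L$. This sum omits at most $4\varepsilon N$ vertices.

For independent uniform spins, $S$ has mean zero by flip symmetry. Changing $\sigma_j$ changes $S$ by at most $c_j=2(k_j+1)$ if $k_j<2L$, and by at most $c_j=2$ otherwise. Hence $\sum_jc_j^2\le88LN$. McDiarmid's inequality [16] states that $\Pr(|S|\ge x)\le2\exp(-2x^2/\sum_jc_j^2)$, and it gives

$$\Pr(|S|\ge\varepsilon N)\le2e^{-2\xi N}.$$

By Lemma 2, conditioning on balance multiplies this probability by at most $e^{\xi N}$. Therefore $\mathcal E^*\le5\varepsilon+2e^{-\xi N}\le6\varepsilon$ for large $N$. Replacing $\varepsilon$ by $\varepsilon/6$ proves the theorem. ∎
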